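\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A simpler proof of bounded gaps between primes\\ in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alweiss and Luo showed that the Maynard--Tao theorem holds in every interval $[x-x^{\delta},x]$ with $\delta\ge0.525$ and $x$ large. Their proof extends the argument of Baker, Harman, and Pintz to arithmetic progressions and inherits its numerical integrations. We give a proof that does not use that argument. Our minorant for the primes comes from four terms of Linnik's identity and two applications of Buchstab's identity. A single criterion handles all of its Dirichlet polynomials, and its mean value can be bounded by hand.
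\end{abstract}

\section{Introduction}

The Prime Number Theorem suggests that $[x-x^\delta,x]$ contains about $x^\delta/\log x$ primes. Hoheisel \cite{hoheisel} proved this for some $\delta<1$, Huxley \cite{huxley} for $\delta>\frac7{12}$, and Guth and Maynard \cite{gm} for $\delta>\frac{17}{30}$. Sieve methods give a lower bound of the right order in shorter intervals. Heath-Brown and Iwaniec \cite{hbi} reached $\delta>\frac{11}{20}$, and Baker, Harman, and Pintz (BHP) \cite{bhp} reached $\delta=0.525$. A preprint of Li \cite{li} takes their method to $0.52$ with a much larger computation.

After the work of Goldston, Pintz, and Y{\i}ld{\i}r{\i}m \cite{gpy}, bounded gaps between primes were obtained by Zhang \cite{zhang}, and then by Maynard \cite{maynard} and Tao. A set of distinct integer forms $L_i(n)=a_in+h_i$, with $a_i\ge1$ and $1\le i\le k$, is \emph{admissible} if $\prod_iL_i(n)$ has no fixed prime divisor. The Maynard--Tao sieve finds $n$ for which $\gg\log k$ of these forms are prime. Pintz \cite{pintz} counted such $n$ with the added condition that no $L_i(n)$ has a small prime factor. Maynard \cite{dense} treated short intervals with $\delta>\frac7{12}$, and suggested that the results of Kumchev \cite{kumchev} and of Harman, Watt, and Wong \cite{hww} should allow $\delta=0.525$. Alweiss and Luo \cite{al} confirmed this.

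Our purpose is to give a simpler proof of their main theorem. Write $\PP$ for the set of primes and $P^-(n)$ for the least prime factor of $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$, and for each $k\ge c^{-1}$ a constant $c_1(k)>0$, with the following property. If $\{L_1,\dots,L_k\}$ is admissible, $x$ is sufficiently large, and $x^{0.525}\le h\le x$, then
\[
\#\Big\{n\in[x-h,x]:\ \sum_{i=1}^k1_\PP(L_i(n))\ge c\log k,\ \ \min_iP^-(L_i(n))\ge n^{c_1(k)}\Big\}\gg_k\frac h{(\log x)^k}.
\]
\end{theorem}

This is \cite[Theorem 1.1]{al} for all $\delta\in[0.525,1]$ at once, with $c_\delta=c$. We do not compute $c$, or follow \cite{al} in tracking how it can be increased when $\delta$ is larger.

\begin{corollary}\label{cor:main}
There are positive integers $k,d$ such that, for large $x$ and $x^{0.525}\le h\le x$, the number of pairs of consecutive primes in $[x-h,x]$ at distance at most $d$ is $\gg h(\log x)^{-k}$.
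\end{corollary}

The difficulty is to construct a minorant for $1_\PP$ that has positive mean and is well distributed in progressions within the interval. In \cite{al} this is done by extending the lemmas of BHP, one at a time, to Dirichlet characters. The final decomposition is then taken from \cite{bhp}, with its six regions, its r\^ole reversals, and its numerically integrated losses.

We use no result of \cite{al}, \cite{bhp}, or \cite{kumchev}. Instead we truncate Linnik's identity \cite{linnik} after four terms and sift all four variables simultaneously. Every sum that we keep then has the same shape, and one elementary lemma (Lemma~\ref{lem:critical}) shows that such a sum can be evaluated outside an explicit union of small simplices. We discard those simplices, together with some products of five or more large primes. The total loss is bounded by elementary integrals. We quote three estimates for Dirichlet polynomials, all of which also underlie the earlier proof; they are stated in Section~\ref{sec:dir}.

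Several of the ideas are older. Discarding nonnegative Buchstab terms is Harman's method \cite{harman}, and BHP already sift two variables at once. Heath-Brown \cite{hb} applied Linnik's identity with sifted variables near $\delta=\frac7{12}$. Baker and Irving \cite{bi} combined a Harman minorant with the Maynard--Tao sieve. Assertion $(*)$ in the proof of Lemma~\ref{lem:critical} is a form of the trilinear estimate \cite[Lemma 9]{bhp}, and we pass to limiting exponents in the manner of \cite{tty}.

A proof of the Generalized Riemann Hypothesis was announced by Alp\"oge in November 2026, as a formalization of about 17 million lines (see \cite[Section 6.2]{guo}). It would allow $1_\PP$ to serve as its own minorant, but only by moving the difficulty into a far deeper statement. We make no use of it.

Section~\ref{sec:defs} introduces the sieve weights and states the properties of the minorant. Sections~\ref{sec:sums} and~\ref{sec:density} deduce Theorem~\ref{thm:main} along the lines of \cite{dense,pintz,polymath}. Section~\ref{sec:minorant}, which contains the new argument, constructs the minorant.

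\section{Notation and Background}\label{sec:defs}

Put $\LL=\log x$. The constant $A$ is arbitrarily large, and $B$ denotes a constant, independent of $A$, that may change from line to line. The letter $p$ is reserved for primes. The following theorem is proved in Section~\ref{sec:minorant}.

\begin{theorem}\label{thm:minorant}
There is an absolute constant $\eta\in(0,\frac1{100})$ with the following property. For large $x$ and $h\asymp x^{0.525}$, there are a function $Y$ on $(x-h,x]$, with $Y\le1_\PP$ and $Y=O(1)$, and a number $\gamma\in[\frac1{30},2]$ such that
\[
\sum_{q\le x^\eta}\max_{(a,q)=1}\Bigg|\sum_{\substack{x-h<n\le x\\ n\equiv a\bmod q}}Y(n)-\frac{\gamma h}{\phi(q)\LL}\Bigg|\ll_Ah\LL^{-A}.
\]
\end{theorem}

By cutting $[x-h/2,x]$ into intervals of length $\frac12x^{0.525}$, we see that it suffices to prove Theorem~\ref{thm:main} when $h\asymp x^{0.525}$. We assume this from now on. Set
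\[
I=(x-h,x],\qquad R=x^{\eta/3},\qquad W=\prod_{p\le\log\log\log x}p,\qquad \MM=\frac hW\Big(\frac{\phi(W)}W\log R\Big)^{-k}.
\]
For large $x$, every prime dividing some $a_i$, or some $a_ih_j-a_jh_i$ with $i\ne j$, divides $W$.

By \cite[Proposition 4.3]{maynard} and smooth approximation, for every large $k$ there is a smooth $f$, supported on the simplex $t_i\ge0$, $\sum t_i\le1$, such that
\begin{equation}\label{eq:Mk}
\int f^2=1,\qquad \sum_{m=1}^kJ_m\ge\frac{\log k}2,\qquad\text{where }J_m=\int\Big(\int f\,dt_m\Big)^2\prod_{i\ne m}dt_i.
\end{equation}
Fix $F\in C_c^\infty(\mathbb R^k)$ equal to $\int_{t_1}^\infty\cdots\int_{t_k}^\infty f$ on $[0,\infty)^k$. For real $G\in C_c^\infty(\mathbb R^k)$ put
\[
\lambda_{\vec d}(G)=G\Big(\frac{\log d_1}{\log R},\dots,\frac{\log d_k}{\log R}\Big)\prod_{i=1}^k\mu(d_i),\qquad\text{and let}\qquad w(n)=\Big(\sum_{d_i\mid L_i(n)\ \forall i}\lambda_{\vec d}(F)\Big)^2.
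\]
The $\lambda_{\vec d}(F)$ are bounded and vanish unless $\prod d_i\le R$. The next lemma is essentially \cite[Lemma 4.1]{polymath}. We recall the proof because we need some uniformity.

\begin{lemma}\label{lem:euler}
Let $N$ be $1$ or a prime not dividing $W$. Summing over those $\vec d,\vec e$ for which $WN,[d_1,e_1],\dots,[d_k,e_k]$ are pairwise coprime, we have
\[
\sum_{\vec d,\vec e}\frac{\lambda_{\vec d}(G)\lambda_{\vec e}(G)}{\prod_i[d_i,e_i]}=\Big(\int_{[0,\infty)^k}(\partial_1\cdots\partial_kG)^2+o(1)\Big)\Big(\frac{\phi(W)}W\log R\Big)^{-k},
\]
uniformly in $N$ and for $G$ in a bounded subset of $C_c^\infty(\mathbb R^k)$. The same holds with denominators $\phi([d_i,e_i])$.
\end{lemma}

\begin{proof}
Write $G(\vec t\,)=\int g(\vec\xi\,)e^{-\sum(1+i\xi_j)t_j}\,d\vec\xi$, where $g$ decays rapidly. Put $z_j=(1+i\xi_j)/\log R$ and $z_j'=(1+i\xi_j')/\log R$. The sum is the integral of $g(\vec\xi\,)g(\vec\xi\,')$ against
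\[
\prod_{p\nmid WN}\Big(1-\frac1p\sum_{j=1}^k\big(p^{-z_j}+p^{-z_j'}-p^{-z_j-z_j'}\big)\Big).
\]
This product is $O(\LL^{3k})$, so we may restrict to $|\xi_j|,|\xi_j'|\le\LL^{1/2}$. There, comparison with $\zeta$ near its pole shows that it equals $(1+o(1))(W/\phi(W))^k\prod_jz_jz_j'/(z_j+z_j')$. The same is true with $1/(p-1)$ in place of $1/p$. To finish, insert $(2+i\xi_j+i\xi_j')^{-1}=\int_0^\infty e^{-(2+i\xi_j+i\xi_j')t_j}\,dt_j$.
\end{proof}

\section{Estimates on the Weighted Sums}\label{sec:sums}

Fix a class $v_0\bmod W$ with $(\prod_iL_i(v_0),W)=1$. In this section and the next, $\sum_n$ runs over $n\in I$ in this class. All estimates are uniform in $v_0$.

\begin{proposition}\label{prop:sums}
We have $\sum_nw(n)=(1+o(1))\MM$, and for $1\le m\le k$,
\[
\sum_n1_\PP(L_m(n))w(n)\ge\Big(\frac{\eta J_m}{90}+o(1)\Big)\MM.
\]
\end{proposition}

\begin{proof}
Expand the square. The congruences on $n$ are soluble exactly when $W$ and the $[d_i,e_i]$ are pairwise coprime, and they then define one class modulo $q=W\prod[d_i,e_i]$. This class meets $I$ in $h/q+O(1)$ integers. The errors total $O(R^2\LL^{2k})$, so Lemma~\ref{lem:euler} gives the first claim.

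If $L_m(n)$ is prime, only terms with $d_m=1$ occur in $w(n)$. Impose this restriction, replace $1_\PP$ by the function $Y$ that Theorem~\ref{thm:minorant} provides for $(L_m(x)-a_mh,L_m(x)]$, and expand. Now $L_m(n)$ runs over a reduced class modulo $a_mq\le x^{3\eta/4}$, and $\phi(a_mq)=a_m\phi(q)$. Lemma~\ref{lem:euler}, applied to $F|_{t_m=0}$ in $k-1$ variables, gives the main term
\[
(J_m+o(1))\frac{\gamma h}{\phi(W)\LL}\Big(\frac{\phi(W)}W\log R\Big)^{1-k}=\Big(\frac{\gamma\eta J_m}3+o(1)\Big)\MM.
\]
Each $q$ arises at most $\tau_{3k}(q)$ times, and its error term is trivially $O(h/\phi(q))$. By Cauchy--Schwarz and Theorem~\ref{thm:minorant}, the total error is $O(h\LL^{-A})$.
\end{proof}

\section{Density of Bounded Gaps in Short Intervals}\label{sec:density}

\begin{lemma}\label{lem:smallp}
For $p\le R$ and $1\le j\le k$,
\[
\sum_{n:\ p\mid L_j(n)}w(n)\ll_k\frac{(\log p)^2}{p(\log R)^2}\MM.
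\]
\end{lemma}

\begin{proof}
The sum is empty if $p\mid W$. Otherwise $p$ divides no other $L_i(n)$. Put $u=\log p/\log R$ and $G(\vec t\,)=u^{-1}(F(\vec t\,)-F(t_1,\dots,t_j+u,\dots,t_k))$. These functions $G$ form a bounded family. Pairing $d_j$ with $pd_j$ gives
\[
w(n)=u^2\Big(\sum_{d_i\mid L_i(n),\ p\nmid d_i\ \forall i}\lambda_{\vec d}(G)\Big)^2.
\]
Expand as before, with modulus $pq$, and apply Lemma~\ref{lem:euler} with $N=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $c\le\eta/400$ so that \eqref{eq:Mk} is available for $k\ge c^{-1}$. By Proposition~\ref{prop:sums} and Lemma~\ref{lem:smallp},
\[
\sum_n\Big(\sum_{i=1}^k1_\PP(L_i(n))-c\log k-k\sum_{i=1}^k\sum_{\substack{p\mid L_i(n)\\ p\le x^{c_1}}}1\Big)w(n)\ge\Big(\frac{\eta\log k}{400}-O_k(c_1^2)\Big)\MM.
\]
This is $\gg\MM$ if $c_1=c_1(k)$ is small. Any $n$ with a positive summand is counted in the theorem. For such $n$, each $L_i(n)$ has $O_k(1)$ divisors, so the summand is $O_k(1)$. Hence the class $v_0$ contains $\gg_k\MM$ suitable $n$. By admissibility there are at least $\prod_{p\mid W}\max(1,p-k)\gg_kW(\phi(W)/W)^k$ choices of $v_0$. Summing over them proves the theorem.
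\end{proof}

For Corollary~\ref{cor:main}, take all $a_i=1$ and $c\log k>1$. To each $n$ counted above, attach the least prime among the $L_i(n)$ and the prime that follows it. They differ by at most $\max|h_i-h_j|$, each pair arises at most $k$ times, and only $O(1)$ pairs leave the interval.

\section{Proof of Theorem~\ref{thm:minorant}}\label{sec:minorant}

The sieve weights play no further part, and we reuse their notation freely. Put $X=x^{1/40}$, and call $\log n/\log X$ the \emph{size} of $n$. Thus $x$ has size $40$ and $x/h$ has size $19+o(1)$. Let
\[
Q=x^\eta,\qquad T=X^{19}Q^2,\qquad T_0=\exp(\LL^{1/10}),\qquad y=\exp(\LL^{9/10}).
\]
We compare $I$ with $I_0=(x-H,x]$, where $H=x\exp(-\LL^{1/4})$. For a primitive character $\chi\bmod q$ put
\[
E_f(\chi)=\frac1h\sum_{n\in I}f(n)\chi(n)-\frac{1_{q=1}}H\sum_{n\in I_0}f(n).
\]
Call $f$ \emph{regular} if, for all sufficiently small $\eta$ and every $A$,
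\begin{equation}\label{eq:regular}
\sum_{q\le Q}\frac1{\phi(q)}\sideset{}{^*}\sum_{\chi\bmod q}|E_f(\chi)|\ll\LL^{-A}.
\end{equation}
We will construct a bounded regular function $Y\le1_\PP$, supported on integers with no prime factor below $X$, whose mean on $I_0$ is at least $1/(30\LL)$. On this support, a character of modulus at most $Q$ agrees with the primitive character inducing it. Theorem~\ref{thm:minorant} then follows by orthogonality, with $\gamma/\LL$ equal to that mean.

\subsection{Dirichlet polynomials}\label{sec:dir}

A \emph{factor} of length $N$ is a sum $D(t,\chi)=\sum_{n\asymp N}a_n\chi(n)n^{-1-it}$ with $a_n\ll\tau(n)^B$. Its size is the size of $N$. Throughout, $\chi$ is primitive of conductor $q\le Q$, and $t$ lies in
\[
\mathcal T_q=[-T,T]\quad(q>1),\qquad \mathcal T_1=\{t:T_0\le|t|\le T\}.
\]
We quote three results.

First, the mean value theorem and Huxley's large values theorem (\cite[Theorem 9.18]{ik}; see \cite[Lemma 3.2]{kouk} for the combined form) show that, for $N\le x^B$, the measure of $\{t:|D(t,\chi)|\ge V\}$, summed over all $\chi$, is
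\begin{equation}\label{eq:LV}
\ll\LL^B\big(V^{-2}+Q^2T\min(N^{-1}V^{-2},N^{-2}V^{-6})\big).
\end{equation}

Second, we use Watt's theorem \cite{watt} as extended to $L$-functions by Harman, Watt, and Wong \cite{hww}. Any polynomial dependence on $q$ is enough for us: if $|a_n|\le1$ and $q,N\le U$, then
\begin{equation}\label{eq:watt}
\int_{-U}^U|L(\tfrac12+it,\chi)|^4\Big|\sum_{n\le N}a_n\chi(n)n^{-it}\Big|^2dt\ll q^BU^{1+o(1)}N\big(1+N^2U^{-1/2}\big).
\end{equation}

Third, the Vinogradov--Korobov zero-free region (see \cite[Chapter 9]{mont}) and Siegel's theorem give, for $y\le N\le N'\le2N\le x$, $q\le\LL^A$, and $t\in\mathcal T_q$,
\begin{equation}\label{eq:VK}
\sum_{N<p\le N'}\chi(p)p^{-1-it}\ll_A\LL^{-A}.
\end{equation}

The next definitions record what \eqref{eq:LV} and \eqref{eq:watt} say about exponents. A \emph{configuration} is a finite set of \emph{parts} with nonnegative sizes $\alpha(\cdot)$ that sum to $40$. It consists of four parts $K_1,\dots,K_4$ of any size, two parts $M,M'$ of sizes $m,m'$ with $m'\le m<\frac{21}4$, and some \emph{short} parts of size less than $4$. We write multisets of parts as sums. A \emph{triple} is a multiset $K_i+K_j+M$ or $K_i+K_j+M'$, where $i=j$ is allowed.

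A configuration is \emph{critical} if there are $\rho>0$ and weights $v(\cdot)\ge0$ on the parts, of total at most $2$, such that, with $\alpha$ and $v$ extended additively,
\begin{align}
\alpha(S)&\le\min\Big(19-\rho(1-v(S)),\ \frac{38v(S)}{1+v(S)}\Big)&&\text{for all multisets $S$ with }v(S)<1,\label{eq:C1}\\
\alpha(S)&<20+\rho(v(S)-1)&&\text{for all triples }S.\label{eq:C2}
\end{align}

Finally we define the exceptional set. For $2\le s\le4$ and $s\le m'\le m\le\frac{21}4$, put $d=m-m'$ and
\[
\lambda_1=2s-m-2-d,\qquad\lambda_2=\min(s,\tfrac8{15}m)-2-d,\qquad\lambda_3=s-2-|d-s|.
\]
Let $\EE$ be the set of points $(m,m',s,\beta_1,\dots,\beta_4)$ with sum $40$ such that
\begin{equation}\label{eq:E}
s\le\beta_i\le\kappa+k_is\quad(1\le i\le4),\qquad\sum_{i=1}^4(\kappa+k_is-\beta_i)=\lambda_\nu
\end{equation}
for some $\nu\in\{1,2,3\}$, some real $\kappa$, and some integers $k_i$ with $\min k_i=0$. We require $\sum k_i$ to be odd if $\nu\le2$ and even if $\nu=3$. The set $\EE$ is compact.

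\begin{lemma}\label{lem:critical}
A critical configuration has a short part of size at least $2$. Let $s$ be the largest size of a short part. Set aside one short part of size $s$, distribute the others among $K_1,\dots,K_4$ in any way, and let $\beta_1,\dots,\beta_4$ be the resulting total sizes. If $m'$ and all the $\beta_i$ are at least $s$, then $(m,m',s,\beta_1,\dots,\beta_4)\in\EE$.
\end{lemma}

\begin{proof}
Delete any short parts of size zero. Put $\sigma(v)=19v/(2-v)$, an increasing convex function. The second bound in \eqref{eq:C1} reads $\alpha(S)\le19-\sigma(1-v(S))$. Applying it to the largest multiple of a part that has weight less than $1$, we find that
\begin{equation}\label{eq:single}
\alpha(P)\le2\sigma(v(P))
\end{equation}
whenever $v(P)\le1$ and $P$ is $M$ or a short part. (If $v(P)=0$, use arbitrarily large multiples; if $v(P)=1$, the bound is trivial.) In particular, short parts have positive weight. We also claim:
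\begin{itemize}
\item[$(*)$] If $P$ is short and $S_1+S_2+P$ has weight at most $2$ and size at least $40$, then $S_1$ or $S_2$ has weight at least $1$.
\end{itemize}
Otherwise, with $v=v(P)$, convexity gives $\alpha(P)\ge2+2\sigma(v/2)=2+38v/(4-v)$. Since $\alpha(P)<4$, this forces $v<\frac15$. Then \eqref{eq:C1} for $5P$ gives $\alpha(P)\le38v/(1+5v)$. The two bounds imply $109v^2-38v+4\le0$, which has no real solution.

\smallskip
\emph{Step 1: two halves of weight $1$.} Split the six parts $K_i,M,M'$ into two triples $S,S'$. If $v(S)>1$, then \eqref{eq:C2} for $S$ and \eqref{eq:C1} for its complement bound the total size by $39$. Hence $S$, and likewise $S'$, has weight at most $1$ and size less than $20$.

Add the short parts to $S$ one at a time. At the end the size exceeds $20$, so the weight is at least $1$. Let $U$ be the first set in this chain with weight at least $1$, and $U'$ its complement. Then $v(U')\ge1$: if $U=S$ this holds because $\alpha(U')>20$, and otherwise it follows from $(*)$. Thus $v(U)=v(U')=1$.

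\smallskip
\emph{Step 2: all short parts have the same weight.} Suppose that $U_1,U_2$ have weight $1$, that $\alpha(U_1+U_2)\ge40$, and that $P\in U_1$ and $P'\in U_2$ are short. Applying $(*)$ to $U_1-P+P'$ and $U_2-P'$ gives $v(P')\ge v(P)$. If both $U$ and $U'$ contain short parts, use this with $(U,U')$ and with $(U',U)$. Otherwise one of them contains every short part and has size greater than $20$, and we take it as both $U_1$ and $U_2$.

Call the common weight $\theta$. The larger of $U,U'$ has size at least $20$, so it contains a short part. Remove that part and apply \eqref{eq:C1} and \eqref{eq:single}. This gives $s\ge1+\rho\theta$ and $s\ge1+\sigma(\theta)\ge1+s/2$. Hence $\rho\theta<s$ and $s\ge2$.

\smallskip
\emph{Step 3: upper bounds for the $K_i$.} Step 1 applies to every splitting, so every triple with $i\ne j$ has weight congruent to $1$ modulo $\theta$. Therefore the $v(K_i)$ are congruent modulo $\theta$, the numbers
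\[
g=\frac{v(M)-v(M')}\theta,\qquad j_i=\frac{1-v(2K_i+M)}\theta
\]
are integers, and the $j_i$ all have the same parity. Define $e$ by
\[
19+e=\max_i\big(2\alpha(K_i)+m+j_is\big).
\]
A term with $j_i\le0$ is less than $20$, by \eqref{eq:C2} and $\rho\theta<s$. So if $e\ge1$, then $19+e$ is the size of a multiset $U^*=2K_i+M+j_iP$ of weight $1$, where $j_i\ge1$ and $P$ is short of size $s$. Applying \eqref{eq:C1} to $U^*-P$ gives $e\le s-\sigma(\theta)\le s/2$. If $v(M)\le\theta$, then \eqref{eq:single} improves this to $2e\le2s-m$. If $v(M)>\theta$, add the inequalities \eqref{eq:C1} for $U^*-P$ and $U^*-M+P$. Convexity and \eqref{eq:single} then give
\[
2e\le m-2\sigma\big(\tfrac12v(M)\big)\le m-\frac{38m}{76+m}\le\frac{8m}{15}.
\]
In summary, $2e\le s$ always, and
\begin{equation}\label{eq:e}
2e\le\max\big(2s-m,\ \min(s,\tfrac8{15}m)\big)\qquad\text{if }e\ge1.
\end{equation}

\smallskip
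\emph{Step 4: conclusion.} If $K_i$ receives $b_i$ short parts, then
\[
\beta_i\le\tfrac12(19+e-m)+(b_i-\tfrac12j_i)s.
\]
Since the total weight is $2$, we have $\sum(b_i-\frac12j_i)=g-1$. The right sides therefore have the form $\kappa+k_is$, with integers $k_i$ satisfying $\min k_i=0$ and $\sum k_i\equiv g-1\pmod2$. Moreover
\[
0\le\sum_i(\kappa+k_is-\beta_i)=2e-2-d+gs.
\]
If $g=0$, then $e\ge1$, and by \eqref{eq:e} this sum is at most $\max(\lambda_1,\lambda_2)$.

In general the sum is at most $s-2-d+gs$. The same argument with $M'$ and $j_i+g$ in place of $M$ and $j_i$ gives the same $k_i$, another $\kappa$, and the bound $s-2+d-gs$. So one of the two sums is at most $s-2-|d-gs|$. As $0\le d<4$, this excludes $g<0$ and $g>1$, and for $g=1$ the bound is $\lambda_3$. Increasing $\kappa$ if necessary, we obtain \eqref{eq:E}.
\end{proof}

Fix a smooth $\Psi\ge0$, supported on $[-1,1]$, with $\sum_{l\in\mathbb Z}\Psi(u-l)=1$. Let $\Delta$ be a fixed negative power of $\LL$. A factor is \emph{smooth} if $a_n=\Psi(\Delta^{-1}\log(n/N))$. It is \emph{prime} if $a_n$ is this function restricted to the primes in a subinterval of $(y,x]$.

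\begin{lemma}\label{lem:mean}
Let $\mathcal C$ be a compact set of configurations with a fixed number of parts, none of them critical. Let $D$ be a product of factors with bounded coefficients, one for each part, whose vector of sizes is within $o(1)$ of $\mathcal C$. Suppose that the factors $K_i$ are smooth, and that either some $K_i$ has size at least $9.9$ or some other factor is prime. If $\eta$ is small enough in terms of $\mathcal C$ alone, then
\[
\sum_{q\le Q}\frac1{\phi(q)}\sideset{}{^*}\sum_{\chi\bmod q}\int_{\mathcal T_q}|D(t,\chi)|\,dt\ll\LL^{-A}.
\]
\end{lemma}

\begin{proof}
By Mellin inversion, a smooth factor $K$ of length $N$ satisfies, for any fixed $j$,
\begin{equation}\label{eq:mellin}
K(t,\chi)\ll N^{-1/2}\int_{\mathbb R}|L(\tfrac12+it+iu,\chi)|\frac{\Delta\,du}{(1+\Delta|u|)^j}+\frac{1_{q=1}}{(1+\Delta|t|)^j}.
\end{equation}

First consider the pairs $(t,\chi)$ with $|D|>X^{-1/100}$. There every subproduct of $D$ exceeds $X^{-1/50}$ in modulus. If some $K_i$ has size at least $9.9$, the convexity bound makes the first term of \eqref{eq:mellin} $O(X^{-1/10})$. The second term must then dominate, and its integral over $|t|\ge T_0$ is acceptable. Otherwise all factors have size less than $9.9$, and we can write $D=PD_1D_2$ with $P$ prime and $D_1,D_2$ of size at least $10$. For these two factors and $V\ge X^{-1/50}$, the bound \eqref{eq:LV} is $O(\LL^BV^{-2})$. Dyadic summation and Cauchy--Schwarz give $\sum_\chi\int|D_1D_2|\ll\LL^B$ over the pairs in question. This suffices, since $|P|/\phi(q)\ll\LL^{-A}$, by \eqref{eq:VK} for $q\le\LL^{2A}$ and trivially for larger $q$.

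We claim that for each $\chi$ the remaining $t$ contribute at most $Q^{-2}$ to the integral, if $\eta$ is small and $x$ is large. This will finish the proof. If the claim fails, there is a sequence of counterexamples with $\eta\to0$ and with $x\to\infty$ so fast that $\Delta=x^{-o(1)}$. By dyadic decomposition, there is a set of $t$, of measure $R$ say, on which each factor $D_i$ has modulus $\asymp V_i$, where
\[
R\prod V_i\ge x^{-o(1)},\qquad\prod V_i\ll X^{-1/100}.
\]
Pass to a subsequence along which the sizes converge to a configuration in $\mathcal C$, while $R=X^{\rho+o(1)}$ and $V_i=R^{-v_i/2+o(1)}$. Then $\rho>0$, $v_i\ge0$, and $\sum v_i\le2$.

Apply \eqref{eq:LV} to the product of a multiset of factors of limiting size $\alpha$ and weight $v<1$. We obtain
\[
\alpha\le19-\rho(1-v),\qquad2\alpha\le19+\rho(3v-1).
\]
For $v\ge\frac13$, eliminating $\rho$ gives $\alpha\le38v/(1+v)$. For smaller $v$, the same bound follows by taking multiples of the multiset. This proves \eqref{eq:C1}.

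Now remove the points with $|t|\le R/4$, so that the last term of \eqref{eq:mellin} is negligible. H\"older's inequality and \eqref{eq:watt} bound the integral of $|K_i|^4|M|^2$ over the rest, and give
\[
\rho\big(1-v(2K_i+M)\big)\le19+\max(0,2m-\tfrac{19}2)-\alpha(2K_i+M).
\]
The same holds for $M'$. Since $m'\le m<\frac{21}4$, this is \eqref{eq:C2} for $i=j$, and the general case follows by averaging. So the limiting configuration is critical, a contradiction.
\end{proof}

\subsection{Sieve estimates}

Let $\psi(n,z)$ be $1$ if $n$ has no prime factor $p\le z$, and $0$ otherwise. Fix a small $\epsilon>0$ and put
\[
z_0=X^{2-\epsilon},\qquad z_1=X^{4-\epsilon},\qquad z_2=X^{21/4-\epsilon}.
\]

\begin{lemma}\label{lem:sieve}
Let $0\le r\le3$ and $1\le j\le4$, and let
\[
f(n)=\sum_{n=p_1\cdots p_rn_1\cdots n_j}\psi(n_1\cdots n_j,z),
\]
where $z_0<p_r<\dots<p_1\le z_2$ and all $n_i>z_0$. The sum may carry boundedly many further inequalities, each comparing some $p_l$ with a product of other variables, or comparing one variable with a fixed power $X^c$, $1\le c\le39$. Then $f$ is regular in each of the following cases:
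\begin{enumerate}
\item[(i)] $r\le2$ and $z=z_0$;
\item[(ii)] $r=3$, $j=4$, $z=p_3\le z_1$, all $n_i>p_3$, and the vector of sizes of $(p_1,p_2,p_3,n_1,\dots,n_4)$ stays a fixed positive distance from $\EE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a function is $O(\tau(n)^B\LL^B)$ and is supported on a proportion $O(\Delta\LL)$ of each of $I$ and $I_0$. By Cauchy--Schwarz and Shiu's bound $\sum_{n\in I}\tau(n)^B\ll h\LL^{O(1)}$ \cite{shiu}, and its analogue for $I_0$, its mean square on these intervals is $O(\Delta^{1/2}\LL^B)$. By the large sieve it contributes $O(\Delta^{1/4}\LL^B)$ to \eqref{eq:regular}. Here $B$ will not depend on $\Delta$, and we may choose $\Delta$ in terms of $A$. So we may ignore such functions.

Expand each $\psi(n_i,z)$ as $\sum_{n_i=d_iu_i}\mu(d_i)$, where $d_i$ has no prime factor above $z$. We may ignore those $n$ that are divisible by $p^2$ for some $p>y$. We split each $d_i$ into variables as follows.
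\begin{itemize}
\item The primes up to $y$ form one variable, which we may assume is at most $X^{1/100}$. Indeed, otherwise $n$ has a $y$-smooth divisor in $(X^{1/100},X^{1/50}]$, and by Rankin's trick the reciprocals of these numbers sum to $O(\Delta)$.
\item The primes above $X^{1/2}$ number at most $80$. If there are $l$ of them, we sum over ordered lists with the coefficient $(-1)^l/l!$. Each prime is a variable.
\item The primes in $(y,X^{1/2}]$ are also written as an ordered list, with the coefficient $(-1)^l/l!$. The first prime, if any, is a variable. We cut the rest of the list into blocks, closing a block as soon as its product exceeds $X^{1/2}$. Fix the number of primes in each block; there are $O(\LL^B)$ choices. Each block is then an independent variable, at most $X$. Its coefficient is at most $1$ after division by the factorial of its number of primes, and the product of these factorials is at most $l!$.
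\end{itemize}

There are now boundedly many variables. Apply the partition of unity $\Psi(\Delta^{-1}\log(\cdot)-l)$ to each, and discard the pieces on which some inequality involving an $n_i$, or linking two variables, is neither always true nor always false. An affected $n$ has a divisor $ab$ with $X\le b\le X^6$ and $a=b(1+O(\Delta))$, or a divisor $X^c(1+O(\Delta))$. In the second case we pass to the complementary divisor if $c>20$. All these divisors are $O(x^{1/2})$, so counting their multiples shows that the affected $n$ form a proportion $O(\Delta\LL)$ of each interval.

We are left with $O((\LL/\Delta)^B)$ convolutions $f^*$, each supported on $n\asymp x$. Let $D$ be the Dirichlet polynomial of one of them. Take the $u_i$ as the factors $K_i$ and $p_1,p_2$ as $M,M'$, inserting the constant factor $1$ for any that are missing. All other variables are short parts. In case (i) they have size at most $2-\epsilon$, and in case (ii) the largest is $p_3$. By Lemma~\ref{lem:critical}, no limit of these configurations is critical. If there is no prime factor, the $u_i$ have total size at least $39.96-o(1)$, so one has size at least $9.9$. Thus Lemma~\ref{lem:mean} applies to $D$.

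Perron's formula gives
\[
\frac1h\sum_{n\in I}f^*(n)\chi(n)=\frac1{2\pi}\int_{-T}^TD(t,\chi)\Big(\frac1h\int_Iu^{it}\,du\Big)dt+O(Q^{-2}x^{o(1)}),
\]
and similarly for $I_0$. Both inner averages are bounded by $1$ and equal $x^{it}+O(|t|H/x)$. So for $q=1$ the range $|t|\le T_0$ contributes $O(T_0^2H/x)$ to $E_{f^*}$, which is acceptable. Lemma~\ref{lem:mean} bounds the rest.
\end{proof}

\subsection{Final decomposition}

Let $S(r,j)$ be the number of partitions of an $r$-element set into $j$ blocks. The recurrence $S(r,j)=S(r-1,j-1)+jS(r-1,j)$ telescopes to give
\[
1_{r=1}=\sum_{j=1}^4(-1)^{j-1}(j-1)!\,S(r,j)+24\,S(r-1,4).
\]
Taking $r$ to be the number of prime factors of a squarefree $n\in I_0$, we obtain a truncated form of Linnik's identity:
\begin{equation}\label{eq:linnik}
1_\PP(n)=\sum_{j=1}^4\frac{(-1)^{j-1}}j\sum_{\substack{n=n_1\cdots n_j\\ n_i>z_0}}\psi(n,z_0)+\sum_{\substack{n=p_1n_1\cdots n_4\\ n_i>p_1>z_0}}\psi(n_1\cdots n_4,p_1).
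\end{equation}
Let $Z_1(n)$ be the part of the last sum with $p_1>z_2$. To treat the other part, put
\[
\Sigma_r(z)=\sum_{\substack{n=p_1\cdots p_rn_1\cdots n_4\\ z_0<p_r<\dots<p_1\le z_2}}\xi_r(n_1,\dots,n_4)\,\psi(n_1\cdots n_4,z),
\]
where $\xi_1=1_{\min n_i>p_1}$ and
\[
\xi_r(n_1,\dots,n_4)=1_{\min n_i>p_r}\sum_{i=1}^4\xi_{r-1}(n_1,\dots,p_rn_i,\dots,n_4)\le4^{r-1}.
\]
Buchstab's identity removes the least prime factor of $n_1\cdots n_4$ from the variable containing it, and gives $\Sigma_r(p_r)=\Sigma_r(z_0)-\Sigma_{r+1}(p_{r+1})$. (That variable exceeds $p_r$, so its quotient by $p_{r+1}$ exceeds $1$, and hence exceeds $p_{r+1}$.) The last sum in \eqref{eq:linnik} is therefore
\[
Z_1+\Sigma_1(z_0)-\Sigma_2(z_0)+\Sigma_3(p_3).
\]

Let $Z_2$ be the part of $\Sigma_3(p_3)$ with $p_3>z_1$. Let $Z_3$ be the part in which $p_3\le z_1$ and the vector of sizes lies in a cube of the grid $\epsilon\mathbb Z^7$ within distance $\epsilon$ of $\EE$. Set $Z_i(n)=0$ when $n$ is not squarefree, and define
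\[
Y=1_\PP-Z_1-Z_2-Z_3.
\]
Then $Y\le1_\PP$, and $Y$ is bounded and supported on $n$ with $P^-(n)>z_0$. Except on multiples of $p^2$ with $p>z_0$, which we may ignore as before, $Y$ is a fixed linear combination of the sums in Lemma~\ref{lem:sieve}. Hence $Y$ is regular.

It remains to bound the means of the $Z_i$ on $I_0$. By the Prime Number Theorem, the bounds below are $(1+o(1))\LL^{-1}$ times integrals that converge as $\epsilon\to0$. We call the limiting integrals the \emph{losses}.

\medskip
\emph{The losses from $Z_1$ and $Z_2$.} Suppose that $n$ has $r$ prime factors. Then
\[
Z_1(n)\le24\,S(r-1,4)\,\psi(n,z_2),\qquad Z_2(n)\le720\,S(r-1,6)\,\psi(n,z_1).
\]
For the second bound, note that $p_3=P^-(n)$ and that $p_1,p_2,n_1,\dots,n_4$ factor $n/p_3$ into six numbers greater than $1$. Given these as an unordered set, there are at most $6$ choices of the number that absorbs $p_3$ in the definition of $\xi_3$. Then $p_2$ is the least of the six resulting numbers, and there are at most $5$ choices of the number that absorbs it. Then $p_1$ is the least of the five that remain, and the other four can be ordered in $24$ ways.

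The products of $r$ primes greater than $X^z$ have density $(\pi_r(z)+o(1))/\LL$ in $I_0$, where
\[
\pi_r(z)=\frac{40}{r!}\int_{\substack{\alpha_1+\dots+\alpha_r=40\\ \alpha_i\ge z}}\frac{d\alpha_1\cdots d\alpha_{r-1}}{\alpha_1\cdots\alpha_r}.
\]
Put $b=40-rz$ and write the integrand as $(r/40)^re^{\Phi}$. On the simplex, $\Phi$ lies between $0$ and its value $\log C$ at a vertex, and has mean $\overline\Phi$, where
\[
C=\frac{(40/r)^r}{z^{r-1}(z+b)},\qquad\overline\Phi=r\log\frac{40}{rz}-r\int_0^1\frac{b(1-u)^{r-1}}{z+bu}\,du.
\]
Bounding the exponential by its chord gives
\[
\pi_r(z)\le V\Big(1+\frac{C-1}{\log C}\,\overline\Phi\Big),\qquad V=\frac{40\,b^{r-1}}{r!\,(r-1)!}\Big(\frac r{40}\Big)^r.
\]
The table lists all cases with $b>0$. The multiplicity $a$ is $24S(r-1,4)$ or $720S(r-1,6)$, and decimals are rounded up. In two rows the trivial bound $\pi_r(z)\le VC$ is enough.
\[
\begin{array}{ccr|lll|l}
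z&r&a&aV&C&\overline\Phi&a\pi_r(z)\le\\ \hline
21/4&5&24&0.3637&2.271&0.179&0.465\\
21/4&6&240&0.0562&1.601&0.088&0.063\\
21/4&7&1560&0.0002&1.118&&0.001\\
4&7&720&0.1192&3.036&0.208&0.165\\
4&8&15120&0.0160&1.987&0.112&0.019\\
4&9&191520&0.0001&1.291&&0.001
\end{array}
\]
So $Z_1$ and $Z_2$ together lose at most $0.714$.

\medskip
\emph{The loss from $Z_3$.} Since $\xi_3\le16$ and $\EE$ is compact, this loss is at most
\[
16\cdot40\int_\EE\frac{\prod_{i=1}^4\omega(\beta_i/s)}{m\,m'\,s^5}\,dm\,dm'\,ds\,d\beta_1\,d\beta_2\,d\beta_3.
\]
Here $\omega$ is Buchstab's function. We use only that $\omega\le1$, and that $\omega(u)\le\frac23$ for $u\ge\frac32$.

Fix $m,m',s,\nu$ and the $k_i$, and put $\ell=\sum k_i$. Then \eqref{eq:E} determines $\kappa$ and confines $(\beta_i)$ to a simplex of volume $\lambda_\nu^3/6$. We have $\kappa\ge s$ and $\lambda_\nu\le s-2$. So if $k_i>0$, then $\beta_i\ge s+2\ge\frac32s$. Moreover $(\ell+4)s\le40-m-m'-s+\lambda_\nu$, which gives
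\begin{equation}\label{eq:budget}
(\ell+4)s\le38-2m\quad(\nu=1,2),\qquad(\ell+7)s\le38\quad(\nu=3).
\end{equation}
In particular $\ell\le11$ when $s>2$. Count the vectors $(k_i)$ with minimum $0$ and sum $\ell$, with a factor $\frac23$ for each nonzero entry. The result is
\[
W_0=1,\qquad W_\ell=\sum_{j=1}^3\binom4j\binom{\ell-1}{j-1}\Big(\frac23\Big)^j=\frac{8\ell}3+\frac{16}{27}(\ell-1)(\ell-2)\quad(\ell\ge1).
\]
The loss is thus at most $\Lambda_1+\Lambda_2+\Lambda_3$, where
\[
\Lambda_\nu=\frac{320}3\sum_\ell W_\ell\int\frac{\lambda_\nu^3}{m\,m'\,s^5}\,dm\,dm'\,ds.
\]
Here $\ell$ has the parity prescribed for $\nu$, and the integral is restricted by $\lambda_\nu\ge0$ and \eqref{eq:budget}.

For $\nu=1$, write $\lambda_1=(s-2)-(m'-s)-2d$. Then $\iint\lambda_1^3\,dm\,dm'\le(s-2)^5/40$, and $mm'\ge s^2$. Substitute $u=1-2/s$, which by \eqref{eq:budget} is at most $u_\ell=\min(\frac12,\frac{13-\ell}{19})$. We obtain
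\[
\Lambda_1\le\frac29\sum_{\ell=1,3,\dots,11}W_\ell u_\ell^6<\frac29\cdot0.341<0.076.
\]

For $\nu=2$, put $a=\frac8{15}m-2$. We have $m\ge\frac{15}4$, $m'\ge m-a$, and $\int\lambda_2^3\,dm'\le\frac14(s-2)^2a^2$. Bounding the convex function $1/(m(m-a))$ by its chord gives
\[
\int_{15/4}^{21/4}\frac{a^2\,dm}{m(m-a)}\le0.32\Big(\frac{1/4}{3.75^2}+\frac{3/4}{5.25\cdot4.45}\Big)<0.016.
\]
Now \eqref{eq:budget} gives $u\le u_\ell'=\min(\frac12,\frac{45-4\ell}{61})$, and so
\[
\Lambda_2\le\frac{320}3\cdot0.004\sum_{\ell=1,3,\dots,11}W_\ell\Big(\frac{(u_\ell')^3}{12}-\frac{(u_\ell')^4}{16}\Big)<\frac{320}3\cdot0.004\cdot0.225=0.096.
\]

For $\nu=3$, use the coordinates $t_1=d-2$, $t_2=2s-2-d$, $t_3=m'-s$. Then $\lambda_3=\min(t_1,t_2)$, the volume element is $\frac12dt_1\,dt_2\,dt_3$, and $m\le\frac{21}4$ becomes $\frac32t_1+\frac12t_2+t_3\le\frac54$. So the set where $\lambda_3\ge u$ has volume at most $\frac89(\frac58-u)^3$, and $\int\lambda_3^2\le\frac4{45}(\frac58)^5<0.0085$. Since $m\ge s+2$,
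\[
\frac{\lambda_3}{m\,m'\,s^5}\le\frac{s-2}{(s+2)s^6}<\frac1{2000};
\]
the middle expression is largest near $s=2.36$, where it is less than $0.00048$. Also $W_0+W_2+\dots+W_{10}<164$. Therefore
\[
\Lambda_3<\frac{320}3\cdot164\cdot\frac{0.0085}{2000}<0.075.
\]

The total loss is at most
\[
0.714+0.076+0.096+0.075=0.961<1-\tfrac1{30}.
\]
So if $\epsilon$ is fixed and small enough, the mean of $Y$ on $I_0$ is at least $1/(30\LL)$ for all large $x$. With this $\epsilon$, choose $\eta$ so that \eqref{eq:regular} holds for $Y$. This proves Theorem~\ref{thm:minorant}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
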